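\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[A bounded barrier to direction reversal]{A bounded barrier to direction reversal in a kinetic model of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vicsek-type system of Butt\`a, Flandoli, Ottobre and Zegarlinski, with $N$ particles and a finite-range interaction, on a torus of length $L$. Its kinetic equation has two flocking equilibria, which rotate in opposite directions. We prove that, for large $N$, the probability of passing from one to the other in a long fixed time lies between $e^{-CN/L}$ and $e^{-cN/L}$, with $c$ and $C$ independent of $L$. The barrier that protects the direction of motion is therefore set by the density of the flock and does not grow with its length. This holds for every noise strength and every interaction range. The proof has two main parts. We show that the non-linear kinetic equation has travelling fronts joining a flocking equilibrium to the disordered one. We then use these fronts, and the negative diffusivity of the disordered state, to reverse an arbitrarily long flock with bounded action.
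\end{abstract}

\maketitle

\section{Introduction}

Individuals that align their velocities with those of their neighbours can settle on a common direction of motion, although no direction is preferred. The standard description of this phenomenon is the Vicsek model \cite{VCBCS}. In one dimension there are only two directions, and the basic question is whether a large group keeps the one it has chosen. Czir\'ok, Barab\'asi and Vicsek \cite{CBV} concluded, from simulations and a continuum theory, that it does, so that the symmetry is spontaneously broken. Locusts marching in a ring switch direction less often as their number grows \cite{Buhl}, and in models where all individuals interact with each other the switching time is exponential in their number \cite{Yates,EH}.

For local interactions this picture has been contested. Simulations and physical arguments indicate that one-dimensional flocks are reversed by localized fluctuations \cite{OE,Ram,BCKTS}, and a droplet mechanism has been found for the active Ising model in higher dimensions too \cite{Ben}. For reversible one-dimensional systems, such as the stochastic Allen--Cahn equation \cite{FJL}, the reason is understood: a domain wall has finite free energy and, once created, can be moved at almost no cost. This argument is not available for flocks. No free energy is known, and a wall between opposite streams either accumulates mass or opens a vacuum.

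In this paper we determine the order of the barrier for the continuous-time version of the model of \cite{CBV} studied by Butt\`a, Flandoli, Ottobre and Zegarlinski \cite{BFOZ}. Let $\T_L=\R/L\mathbb Z$. The positions $x^i_t\in\T_L$ and velocities $v^i_t\in\R$ of $N$ particles satisfy
\begin{equation}\label{ps}
\begin{split}
&\dd x^i_t=v^i_t\,\dd t\,,\qquad \dd v^i_t=\big[G(M^{i}_t)-v^i_t\big]\dd t+\sqrt{2\sigma}\,\dd W^i_t\,,\\
&M^i_t=\frac{\sum_{j=1}^N\varphi(x^i_t-x^j_t)\,v^j_t}{\sum_{j=1}^N\varphi(x^i_t-x^j_t)}\,.
\end{split}
\end{equation}
Here $\sigma>0$, the $W^i$ are independent Brownian motions, $\varphi$ is the interaction function, and the herding function $G$ has fixed points $0$ and $\pm1$. The associated kinetic equation is
\begin{equation}\label{nl}
\partial_tf+v\,\partial_xf+\partial_v\big\{[G(M_f)-v]f\big\}=\sigma\,\partial_{vv}f\,,\qquad M_f=\frac{\varphi*\int vf\,\dd v}{\varphi*\int f\,\dd v}\,.
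\end{equation}
Its equilibria include the flocking states $\nu_\pm$, which are uniform in $x$ and have velocity law $\mathcal N(\pm1,\sigma)$, and the disordered state, with velocity law $\mathcal N(0,\sigma)$.

For positive $\varphi$, well-posedness, the mean-field limit and the space-homogeneous dynamics are treated in \cite{BFOZ}. Garnier, Papanicolaou and Yang \cite{GPY} raised the problem of the transition probability between the two flocking states. For a globally normalized variant of \eqref{ps} they gave a formal large deviation description, in which this probability is exponentially small in $N$; see also \cite{BGHOP}. To our knowledge, the dependence of the exponent on $L$ has not been established for either normalization.

Our main result, Theorem \ref{main}, says that for $T$ large and $N\to\infty$,
\begin{equation}\label{informal}
e^{-CN/L}\le\PP\big(\text{the system passes from $\nu_+$ to $\nu_-$ in time $T$}\big)\le e^{-cN/L}\,,
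\end{equation}
where $c,C>0$ depend only on $\sigma$, $\varphi$ and $G$. The space-homogeneous theory suggests instead the exponent $\frac N\sigma\int_0^1(G(u)-u)\,\dd u$, which is too large by a factor of order $L$. At a given large density, then, a longer flock is protected by no higher barrier, as in a one-dimensional equilibrium system. We stress that $N\to\infty$ is taken first. We do not treat the limit $L\to\infty$ with $N/L$ fixed, see Section \ref{sec:5}.

The proof is organized as follows. In Section \ref{sec:2} we show that \eqref{nl}, posed on the line, has slow travelling fronts that turn an incoming flock into a dense pile at rest. No travelling waves were seen in the simulations of \eqref{nl} in \cite{BGHOP}. There is no conflict, because the pile is unstable. For our purpose instability is harmless, since an exact solution has zero action.

In Section \ref{sec:3} we build a path from $\nu_+$ to $\nu_-$ whose action is bounded uniformly in $L$. The difficulty is that the density of the pile follows a backward heat equation, so that its free end steepens and is expensive to maintain. We use the same backward diffusion to open gaps inside the pile, and we let the end leave in slices, each before it becomes too steep. This creates a long, almost empty interval. A second front, started inside that interval, stops the whole flock, which is then released in the opposite direction. In Section \ref{sec:4} we deduce the first inequality in \eqref{informal} and prove the second. Appendix \ref{app} contains the linear theory.

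\subsection{Notation and standing assumptions}

The following is assumed throughout.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[(1)] The function $\varphi$ is smooth, even, non-negative and supported in $[-R,R]$, with $\varphi(0)>0$ and $\int\varphi=1$. For $L>2R$ we regard it as a function on $\T_L$.
\item[(2)] The function $G$ is smooth, odd and bounded, with bounded derivatives. Moreover $u<G(u)\le1$ for $0<u<1$, and $G'(0)>1>G'(1)$.
\end{itemize}
\end{hypothesis}

\begin{remark}
Compactly supported interactions are singled out in \cite{BFOZ} as the case of physical interest. Condition (2) gives $G(1)=1$ and $G'(1)\ge0$. It holds for $G(u)=\tanh(\beta u)/\tanh\beta$ and $G(u)=\arctan(\beta u)/\arctan\beta$, for every $\beta>0$.
\end{remark}

We write $\mu$ and $\Phi$ for the density and the distribution function of $\mathcal N(0,\sigma)$, and set $\mu_a=\mu(\cdot-a)$, $\Phi_a=\Phi(\cdot-a)$. The heat semigroup is $H_\tau=e^{\tau\partial_{xx}}$. We fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
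\[
\vartheta_a(t)=t-\int_{-\infty}^t\chi(t'-a)\,\dd t'\,.
\]
Thus $\vartheta_a(t)=t$ for $t\le a$, and $\vartheta_a$ is constant on $[a+1,\infty)$. The positive constants $c,C,\gamma$ may change from line to line and never depend on $L$ or $N$.

\section{Travelling fronts}\label{sec:2}

The main result of this section is the following.

\begin{theorem}\label{front}
There is $s_0\in(0,1/2]$ such that, for each $s\in(0,s_0)$, Eq.~\eqref{nl} on $\R\times\R$ has a smooth solution $f_*(x+st,v)$ with the following properties, where $K=(1+s)/s$. Its density $\rho_*$ and mean velocity $u_*$ satisfy $1\le\rho_*\le K$ and $\rho_*(u_*+s)=1+s$. Moreover $f_*\ge c\mu e^{-C|v|}$ and, for every multi-index $\alpha$,
\begin{equation}\label{tails}
\one_{x\le0}\,|\partial^\alpha(f_*-\mu_1)|+\one_{x\ge0}\,|\partial^\alpha(f_*-K\mu)|\le C_\alpha e^{-\gamma|x|}\mu(v)e^{C|v|}\,.
\end{equation}
\end{theorem}

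\subsection{The linear problem}

Eq.~\eqref{nl} is invariant under multiplication of $f$ by a positive constant. In the frame of the front, with $w=v+s$, we may therefore look for a solution of
\begin{equation}\label{lin}
w\,\partial_xf+\partial_w\{[F(x)-w]f\}=\sigma\,\partial_{ww}f\,,\qquad\int wf\,\dd w=1\,,
\end{equation}
whose density $\rho=\int f\,\dd w$ satisfies
\begin{equation}\label{closure}
F=s+G(M)\,,\qquad M=\frac1{\varphi*\rho}-s\,.
\end{equation}

\begin{proposition}\label{linear}
Let $0<s\le1/2$. To each smooth $F:\R\to[s,s+1]$ with bounded derivatives one can associate a smooth solution $f$ of \eqref{lin}, with density $\rho=\rho[F]$, so that the following holds.
\begin{itemize}
\item[(a)] $f\ge c\mu e^{-C|w|}$ and $|\partial^\alpha f|\le C_\alpha\mu e^{C|w|}$, with constants depending only on $\sigma$, $s$ and the bounds on the derivatives of $F$. Given such bounds, $F\mapsto\rho[F]$ is continuous for locally uniform convergence.
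\item[(b)] There are $C_s,\kappa_s>0$ such that, for all $a\in[s,s+1]$,
\begin{align*}
\pm\big(\rho(x)-1/a\big)&\le C_s\sup_ye^{-\kappa_s|x-y|}\,(a-F(y))_\pm\,,\\
|f(x,w)-\mu_a(w)/a|&\le C_s\,\mu(w)e^{C_s|w|}\sup_ye^{-\kappa_s|x-y|}\,|F(y)-a|\,.
\end{align*}
In particular $1/\sup F\le\rho\le1/\inf F$.
\item[(c)] The function $\Pi=\int w^2f\,\dd w$ satisfies $\Pi'=F\rho-1$ and $\Pi=\sigma\rho+A$, where $s\le A\le s+1$ and
\[
A(x)-s\le C\sup_ye^{-\kappa|x-y|}(F(y)-s)\,.
\]
Here $C$ and $\kappa>0$ depend only on $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Construction of the front}

As is customary for non-local fronts (see, e.g., \cite{BNPR}), we solve a truncated problem by a fixed point argument and then remove the truncation.

\begin{proof}[Proof of Theorem \ref{front}]
In Steps 1 to 3 the constants $C$ are independent of $s$. We set $J=1-s\rho$, so that $M=\varphi*J/\varphi*\rho$.

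\smallskip
$\bullet$ \emph{Step 1. The truncated problem.} For $0<\delta<s$, replace \eqref{closure} by
\begin{equation}\label{trunc}
F=s+(1-\chi)\,G(M)+\chi\,\delta\,.
\end{equation}
Let $\rho$ be continuous with $1/(s+1)\le\rho\le1/(s+\delta)$. Then $\delta\le M\le1$, so that $s+\delta\le F\le s+1$, and the derivatives of $F$ are bounded uniformly in $\rho$ and $\delta$. By (a) and (b), the map $\rho\mapsto\rho[F]$ sends this convex set continuously into a compact subset of itself. The Schauder--Tychonoff theorem gives a fixed point $\rho_\delta$, and $\rho_\delta(+\infty)=1/(s+\delta)$ by (b).

We also note that, if \eqref{closure} holds on a left half-line, then
\begin{equation}\label{liouville}
a:=\liminf_{x\to-\infty}F(x)>s\quad\Longrightarrow\quad a=s+1\,.
\end{equation}
Indeed, (b) gives $\limsup_{x\to-\infty}\rho\le1/a$, hence $\liminf_{x\to-\infty}M\ge a-s$ and $a-s\ge\min_{[a-s,1]}G$. This forces $a-s=1$. In particular $\rho_\delta(-\infty)=1/(s+1)$.

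\smallskip
$\bullet$ \emph{Step 2. A monotone quantity.} Since $\rho\ge2/3$, (c) shows that $\Pi$ and $\rho$ are comparable and that $|\Pi'|\le C\Pi$. Hence $\rho\le C\varphi*\rho$. As $G(M)\le CM\le C/\varphi*\rho$, we get $|\Pi'|\le1+\rho G(M)\le C$, and therefore
\begin{equation}\label{lip}
|\rho(x)-\rho(y)|\le C(1+|x-y|)\,.
\end{equation}
This holds for $\rho_\delta$ and for all limits of its translates.

Suppose that such a limit satisfies \eqref{closure} on $\R$. Write $\varphi*J-J=(\phi*J)'$, with $\phi$ bounded and supported in $[-R,R]$, and set $Y=\Pi-\phi*J$. Then $|Y-\sigma\rho|\le C$ and
\[
Y'=\rho\,G(M)-\varphi*J=\Big(\frac{\rho}{\varphi*\rho}\,\frac{G(M)}M-1\Big)\varphi*J\,.
\]
By \eqref{lip} and $G'(0)>1$, the bracket exceeds a constant $\eta>0$ wherever $\rho$, or equivalently $Y$, is large enough. Thus $Y$ cannot decrease once it is large. It follows that there is $\rho_1>1$, independent of $s$, such that
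\begin{equation}\label{mono}
\rho(0)=\rho_1\quad\Longrightarrow\quad Y'\ge\eta\,\varphi*J\ \text{ on }[0,\infty)\,.
\end{equation}

\smallskip
$\bullet$ \emph{Step 3. Removal of the truncation.} Take $s<1/(2\rho_1)$ and let $x_\delta$ be the leftmost point where $\rho_\delta=\rho_1$. We claim that, for $s$ small, $x_\delta\to-\infty$ as $\delta\to0$.

If not, a subsequence of $\rho_\delta$ converges to a solution of \eqref{trunc} with $\delta=0$, such that $\rho\le\rho_1$ on a left half-line. Then $F-s$ vanishes on a right half-line, but not identically. After a translation,
\begin{equation}\label{norm}
\sup_xe^{\kappa x}(F(x)-s)=1\,.
\end{equation}
By (b) and (c) we have $\Pi(+\infty)=\sigma/s+s$, $A-s\le Ce^{-\kappa x}$ and $\Pi'=\rho(F-s)-J\le e^{-\kappa x}/s$. The identity
\begin{equation}\label{idJ}
\sigma J/s=\Pi(+\infty)-\Pi+A-s
\end{equation}
then gives $J\le Ce^{-\kappa x}$. So $\rho\ge1/(2s)$ for $x\ge C$, and by \eqref{lip}, for $s$ small, $\rho\ge1/(3s)$ for $x\ge-R-1/\kappa$. Consequently $F-s\le CM\le Cs\,e^{-\kappa x}$ for $x\ge-1/\kappa$. For $x\le-1/\kappa$ we have $F-s\le1\le e^{-1}e^{-\kappa x}$. For $s$ small this contradicts \eqref{norm}, and the claim follows.

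A subsequence of $\rho_\delta(\cdot+x_\delta)$ now converges to a solution of \eqref{lin}--\eqref{closure} on $\R$, with $\rho(0)=\rho_1$ and $\rho\le\rho_1$ on $(-\infty,0]$.

\smallskip
$\bullet$ \emph{Step 4. Behaviour at infinity.} From now on constants may depend on $s$. Since $Y$ is bounded, \eqref{mono} shows that $I(x)=\int_x^\infty J$ is finite. As $J$ is Lipschitz, $J\to0$ and $F\to s$ at $+\infty$, so \eqref{idJ} holds again. For $x\ge0$,
\[
\eta\,I(x+R)\le Y(+\infty)-Y(x)\le\sigma J(x)/s+(|\phi|*J)(x)\,.
\]
Integration over $[x,x+1]$ gives $I(x+R+1)\le C[I(x-R)-I(x+R+1)]$. Hence $I$, and with it $J$ and $F-s$, decays exponentially at $+\infty$.

Let $\epsilon(x)=\sup_{y\le x}(s+1-F(y))$. By \eqref{liouville}, $\epsilon\to0$ and $M\to1$ at $-\infty$. Fix $\theta\in(G'(1),1)$ and $\ell>R$, and apply (b) with $a=s+1-\epsilon(x+\ell)$. This gives, for $x$ smaller than some $-x_1$,
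\[
\epsilon(x)\le\theta\sup_{y\le x}(1-M(y))\le\theta\,\epsilon(x+\ell)+C\sup_{z\ge\ell}e^{-\kappa_sz}\epsilon(x+z)\,,
\]
with $C$ independent of $\ell$. Choose first $\ell$ and then $\gamma\in(0,\kappa_s)$ so that $\theta':=\theta e^{\gamma\ell}+Ce^{-(\kappa_s-\gamma)\ell}<1$. The finite numbers $B_k=\sup_x\epsilon(x)/\max(e^{\gamma x},1/k)$ satisfy $B_k\le\max(e^{\gamma x_1},\theta'B_k)$. Letting $k\to\infty$, we get $\epsilon(x)\le Ce^{\gamma x}$.

Finally set $f_*(x,v)=(1+s)f(x,v+s)$. Estimate \eqref{tails} for $\alpha=0$ follows from (b). The general case follows by interpolation with (a) on unit balls, after halving $\gamma$.
\end{proof}

\section{The cost of a reversal}\label{sec:3}

A \emph{path} is a pair of smooth functions $f>0$ and $b$ of $(t,x,v)$, with $x\in\T_L$ and $\iint f_t\,\dd x\,\dd v=L$, such that
\begin{equation}\label{controlled}
\partial_tf+v\,\partial_xf+\partial_v\{(b-v)f\}=\sigma\,\partial_{vv}f\,.
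\end{equation}
Its \emph{action}, or cost, is the functional of Dawson--G\"artner type \cite{DG}
\[
\mathcal I=\frac1{4\sigma}\iiint|b-G(M_f)|^2f\,\dd v\,\dd x\,\dd t\,.
\]
Along a space-homogeneous path the mean velocity $\bar v$ satisfies $4\sigma\mathcal I\ge L\int(\dot{\bar v}+\bar v-G(\bar v))^2\dd t$. A homogeneous reversal therefore costs at least $\frac L\sigma\int_0^1(G(u)-u)\,\dd u$. The main result of this section is the following.

\begin{theorem}\label{path}
There is a constant $C$ such that, for every $L>2R$, there is a path on $[0,\infty)$ with $f_0=\mu_1$, with $f_t\to\mu_{-1}$ in $L^1(\sqrt{1+v^2}\,\dd x\,\dd v)$ as $t\to\infty$, and with $\mathcal I\le C$.
\end{theorem}

For $L$ in a bounded set we can take $f_t=\mu_{1-2\chi(t)}$, so we assume that $L$ is large. We fix one front from Theorem \ref{front} and set $\Psi(x)=\int_{-\infty}^x(\rho_*-1)$. Since $K-1=1/s$, we can translate the front so that $\Psi(x)-x/s\to0$ exponentially as $x\to+\infty$.

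\subsection{Preliminary estimates on the action}

A \emph{profile} is a smooth function $m(t,x)$ with density $\rho=\partial_xm>0$ and current $j=-\partial_tm$. On $\T_L$ we require $m(t,x+L)=m(t,x)+L$. We set $u=j/\rho$ and $M=\varphi*j/\varphi*\rho$, and call $(u,\partial_tu,\partial_xu,\partial_x\log\rho,M)$ the \emph{jet} of the profile. The front has the profile $x-t+\Psi(x+st)$.

A profile is \emph{tame} if $|\partial^\alpha m|\le C_\alpha\rho$ for all $|\alpha|\ge1$, with constants independent of $L$. Likewise a function $r(x)>0$ is tame if $|r^{(k)}|\le C_kr$ for all $k$. These bounds are preserved by sums and by convolution with positive kernels. A tame profile has a bounded jet, and its density takes comparable values at points a bounded distance apart.

We turn a profile into a path by setting
\[
f(t,x,v)=\rho(t,x)\,g(t,x,z)\,,\qquad z=v-u(t,x)\,,
\]
where $g$ is the centred probability density
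\[
g=\mu(z)+\theta(t)\,\big[1-\chi(|x-y(t)|-L/3)\big]\big[g_*(x-y(t),z)-\mu(z)\big]\,.
\]
Here $g_*(x,z)=f_*(x,z+u_*(x))/\rho_*(x)$, and $x-y$ is taken in $[-L/2,L/2]$. The position $y(t)$ and the weight $\theta(t)\in[0,1]$ will have bounded derivatives. Let $\Gamma=\int_{-\infty}^zg\,\dd z'$ and $\Lambda=\int_z^\infty z'g\,\dd z'$. Using $\partial_t\rho+\partial_xj=0$, we find
\[
\partial_tf+v\partial_xf=\rho\,\partial_z\big[\partial_t\Gamma+u\,\partial_x\Gamma-\partial_x\Lambda-\Lambda\,\partial_x\log\rho-(\partial_tu+v\partial_xu)g\big]\,.
\]
Hence \eqref{controlled} holds with the drift defined by $b-G(M)=E+z\,\partial_xu+E_g$, where
\begin{align*}
E&=\partial_tu+u\,\partial_xu+u+\sigma\,\partial_x\log\rho-G(M)\,,\\
g\,E_g&=(\Lambda-\sigma g)\,\partial_x\log\rho+zg+\sigma\partial_zg+\partial_x\Lambda-\partial_t\Gamma-u\,\partial_x\Gamma\,.
\end{align*}
We put $\cE(t,x)=\|b-G(M)\|_{L^2(g)}$, so that $4\sigma\mathcal I=\iint\rho\,\cE^2$, and
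\[
\cC=\cC[m]=\rho\,\big(E^2+\sigma(\partial_xu)^2\big)\,.
\]

\begin{lemma}\label{calc}
For tame profiles the following holds pointwise.
\begin{itemize}
\item[(a)] $\cE\le C$ and $\rho\,\cE^2\le2\cC+C\rho e^{-\gamma|x-y|}$. If $\theta=0$, then $\rho\,\cE^2=\cC$.
\item[(b)] Let $\theta=1$, $|x-y|<L/3$ and $|\dot y+s|\le\delta$. If the jet is within $\delta$ of the jet of the front located at $y$, then $\cE\le C\delta$.
\item[(c)] $\cC[m_1+m_2]\le C\big(\cC[m_1]+\cC[m_2]+\min(\rho_1,\rho_2)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The expression for $gE_g$ is linear in $g$ and vanishes for $g=\mu$. Since $g-\mu$ has zero mass and mean, its contributions to $\Gamma$ and $\Lambda$ can be integrated from either end of the line. Theorem \ref{front} then gives $|E_g|\le Ce^{-\gamma|x-y|}e^{C|z|}$, which proves (a).

In the setting of (b), the same bounds show that $b-G(M)\in L^2(g)$ is a Lipschitz function of the jet and of $\dot y$. It vanishes for the front, which solves \eqref{nl}. For (c), at a point where $\rho_2\le\rho_1$ the jets of $m_1+m_2$ and $m_1$ differ by at most $C\rho_2/\rho_1$.
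\end{proof}

For $U\in\{0,\pm1\}$ define the effective diffusivity
\[
D_U=\frac\sigma{1-G'(U)}\,,\qquad\text{so that}\qquad D:=D_{\pm1}>0>D_0\,.
\]
For a positive function $r$ on $\R$ or $\T_L$, let
\[
\cF(r)=\int\frac{r'^2+r''^2+r'''^2}r\,,\qquad\cQ(r)=\int\Big(\frac{r'^4}{r^3}+\frac{r''^2+r'''^2}r\Big)\,.
\]
Both functionals are convex and homogeneous of degree one. They are therefore subadditive, and do not increase under convolution with a probability density.

\begin{lemma}\label{heat}
\begin{itemize}
\item[(a)] Let a tame profile satisfy $j=U(t)\rho-d(t)\partial_x\rho$, with $U$, $d$ and their derivatives bounded. Then, for every interval $I$,
\[
\int_I\cC\le C\cF(\rho)+C\,|\dot U+U-G(U)|^2\int_I\rho\,.
\]
If $U\in\{0,\pm1\}$ and $d=D_U$ are constant, then $\int\cC\le C\cQ(\rho)$.
\item[(b)] If $r$ is tame, then $\int_0^\infty\cQ(H_\tau r)\,\dd\tau\le C\cF(r)$.
\item[(c)] If $r\ge0$ has finite total variation $\mathrm{Var}(r)$ on $\R$ and $\tau\ge1$, then $\cF(H_\tau r)\le C\tau^{-1/2}\,\mathrm{Var}(r)$.
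\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell=\log\rho$, so that $u=U-d\ell_x$. Then
\[
\partial_tu+u\partial_xu=\dot U-\dot d\,\ell_x-d^2(\ell_{xxx}+\ell_x\ell_{xx})\,,
\]
and a Taylor expansion of $G$ gives
\begin{align*}
E={}&\dot U+U-G(U)+\big[\sigma-\dot d-(1-G'(U))d\big]\ell_x\\
&+O\big(\ell_x^2+|\ell_{xx}|+|\ell_{xxx}|+|M-u|\big)\,.
\end{align*}
Moreover $|M-u|(x)\le\int_{x-R}^{x+R}|\partial_xu|$, so that $\int\rho|M-u|^2\le C\int\rho\,\ell_{xx}^2$ by tameness. Both claims follow.

(b) Let $\rho=H_\tau r$. For $q=\partial_x\rho$ and for $q=\partial_{xx}\rho$ we have the classical identity
\[
\frac{\dd}{\dd\tau}\int\frac{q^2}\rho=-2\int\rho\,|\partial_x(q/\rho)|^2\,.
\]
Also $\int\rho\,\ell_x^4=-3\int\rho\,\ell_x^2\ell_{xx}$, whence $\int\rho\,\ell_x^4\le9\int\rho\,\ell_{xx}^2$. Since $\ell_x$ is bounded, the two dissipation terms control $\cQ(\rho)$.

(c) Write $r=\int_0^\infty\one_{\{r>\lambda\}}\dd\lambda$. By subadditivity, the coarea formula and scaling, it suffices to bound $\cF(p*\one_I)$ uniformly over intervals $I$, where $p$ is the kernel of $H_1$. The Cauchy--Schwarz inequality gives
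\[
(p^{(k)}*\one_I)^2/(p*\one_I)\le\big((p^{(k)})^2/p\big)*\one_I\,.
\]
This settles the case $|I|\le1$, and in general the integral over $\R\setminus I$. On $I$, when $|I|\ge1$, we have $p*\one_I\ge c$, while $p^{(k)}*\one_I$ is a difference of two translates of $p^{(k-1)}$.
\end{proof}

Finally, let $U(t)$ be the solution of $\dot U=G(U)-U$ with $U(0)=1/2$. It tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$. Using $\chi$, we modify it on $|t|\ge k-1$ to a function $U_k$ with values in $[0,1]$ such that
\begin{equation}\label{Uk}
U_k=0\ \text{ for }t\le-k\,,\qquad U_k=1\ \text{ for }t\ge k\,,\qquad|\dot U_k+U_k-G(U_k)|\le Ce^{-ck}\,.
\end{equation}

\subsection{Opening a gap in the flock}

\begin{proposition}\label{gap}
There is a path of action at most $C$ which starts from $\mu_1$ and which, after a finite time, has the form $f=r_{\mathrm I}(x-t)\mu_1(v)$. The function $r_{\mathrm I}$ is tame, $\cF(r_{\mathrm I})\le C$, and $r_{\mathrm I}\le L^{-30}$ on an interval of length $cL^{5/6}$.
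\end{proposition}

\begin{proof}
We work on the line until the last step. At time $t$ one finds, from left to right, the incoming flock, the front at $-st$, the pile, the slices that have left the pile, and the outgoing flock beyond $x=t$.

\smallskip
$\bullet$ \emph{Step 1. The slices.} Let $k_0$ be a large constant and $\bar k=\lfloor(L/8)^{1/6}\rfloor$. For $k_0\le k\le\bar k$ set
\[
t_k=k^6\,,\qquad x_k=-s\,t_k/8\,,\qquad h_k=k^{11/4}\,,
\]
and let $x_{k_0-1}=0$, $\bar t=t_{\bar k}$, $T_1=\bar t+\bar k$. The point of these choices is that
\[
t_{k+1}-t_k\ll h_k^2\ll t_k\,.
\]
Slice $k$ leaves the pile around time $t_k$. Its heat time $\tau_k\ge k^5/2$ and its displacement $\xi_k$ are defined by
\[
\tau_k(t_k)=k^5\,,\quad\dot\tau_k=D_0+(D-D_0)\chi(t-t_k)\,,\quad\xi_k(t)=\int_{-\infty}^{t-t_k}U_k\,.
\]
For $t\le t_k$ the difference $\delta_k=\tau_{k+1}-\tau_k$ is constant, and $0<\delta_k\le h_k^2$.

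For $k<\bar k$ we choose $\beta_k$, supported in $[x_k+h_k,x_{k-1}]$, with $|\beta_k|\le1/2$ and $\mathrm{Var}(\beta_k)\le C$, such that
\[
\psi_k=\beta_k+\one_{[x_k+h_k,\infty)}-H_{\delta_k}\one_{[x_k,\infty)}
\]
has vanishing moments of orders $0,\dots,40$. To do so, pass to the variable $X=(x-x_k)/h_k$. The moments $c_i$ of $\psi_k-\beta_k$ are then bounded uniformly in $k$. Take $b_i\in C_c^\infty(1,2)$ with $\int X^lb_i=\one_{i=l}$ for $0\le i,l\le40$. Set $\beta_k=-\sum_ic_iB^{-i-1}b_i(X/B)$, with first $B$ and then $k_0$ large. A Taylor expansion of the heat kernel now gives, for every $l\ge0$,
\begin{equation}\label{invisible}
\Big|\partial_x^l\int_x^\infty H_\tau\psi_k\Big|\le C_l\,h_k^{42}\tau^{-41/2}\le C_l\,k^{-15/2}\qquad\text{if }\tau\ge ck^6\,.
\end{equation}

Let $\omega(x)=(\pi\cosh x)^{-1}$, a tame probability density. Put
\[
r_k=K\big(\one_{[x_k+h_k,x_{k-1}]}+\beta_k\big)\quad(k<\bar k)\,,\qquad r_{\bar k}=K\one_{(-\infty,x_{\bar k-1}]}\,,
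\]
\[
\rho_k(t,x)=(\omega*H_{\tau_k(t)}r_k)(x-\xi_k(t))\,,\qquad\rho_+(t,x)=(\omega*H_{Dt}\one_{[0,\infty)})(x-t)\,.
\]
Since $\int\psi_k=0$, slice $k<\bar k$ has mass $K(x_{k-1}-x_k)$. The profile
\[
m^{\mathrm r}(t,x)=\int_{-\infty}^x\rho_+-\sum_k\int_x^\infty\rho_k
\]
is tame, and slice $k$ carries the current $\dot\xi_k\rho_k-\dot\tau_k\partial_x\rho_k$.

\smallskip
$\bullet$ \emph{Step 2. The cost of the slices.} Let $T_0\ge t_{k_0+1}$ be a large constant. We show that
\begin{equation}\label{costslices}
\int_{T_0}^{T_1}\int_{-L/2}^{L/2}\cC[m^{\mathrm r}]\,\dd x\,\dd t\le C\,.
\end{equation}
Let $t_k-k\le t\le\min(t_{k+1}-k-1,T_1)$, and set $p=x_k+h_k/2$ and $p'=x_{k-1}+k^5$. Each of the following masses is at most $Ce^{-c\sqrt k}$.
\begin{itemize}
\item[(i)] The mass of $\sum_{i>k}\rho_i$ to the right of $p$. Indeed, $r_i$ is supported at distance at least $h_k/2+c(t_{i-1}-t_k)$ from $p$, and $\tau_i\le C(t_i-t_k)$.
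\item[(ii)] The mass of $\rho_++\sum_{i<k}\rho_i$ to the left of $p'$. Indeed, the displaced support of $r_i$ is at distance at least $(t_k-t_i)/2$ from $p'$, and $\tau_i\le C(t_k-t_i)$. The term $\rho_+$ is treated in the same way.
\item[(iii)] The mass of $\rho_k$ to the left of $p$ and, if $t\le t_k+k$, its mass to the right of $p'$. Here we use $\tau_k\le Ck^5$.
\end{itemize}
The slices $i>k$ form a profile with $j=-D_0\partial_x\rho$. The slices $i<k$ and $\rho_+$ form one with $j=\rho-D\partial_x\rho$, to which we add slice $k$ when $t\ge t_k+k$. By Lemmata \ref{calc}(c) and \ref{heat}(a), subadditivity and \eqref{Uk},
\[
\int_{-L/2}^{L/2}\cC[m^{\mathrm r}]\le C\Big(\cQ(\rho_+)+\sum_{i:\,|t-t_i|\ge i}\cQ(\rho_i)+\one_{|t-t_k|\le k}\,\cF(\rho_k)+e^{-c\sqrt k}\Big)\,.
\]
Lemma \ref{heat}(c) gives $\cF(\rho_k)\le Ck^{-5/2}$ at all times. By Lemma \ref{heat}(b), the left-hand side of \eqref{costslices} is therefore at most
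\[
C+C\sum_k\big(k^{-5/2}+k^{-3/2}+k^5e^{-c\sqrt k}\big)\le C\,.
\]

\smallskip
$\bullet$ \emph{Step 3. Matching with the front.} Define
\[
m^{\mathrm f}(t,x)=x-t+(H_{\tau_*(t)}\Psi)(x-y(t))\,,
\]
where $y(t)=-st+(1+s)\xi_{\bar k}(t)$ and $\tau_*(t)=D(t-\vartheta_{\bar t}(t))$. This profile is tame, and it is exactly the front for $t\le\bar t-\bar k$. We claim that, for $T_0\le t\le T_1+1$ and $|x+st/2|\le R+1$,
\begin{equation}\label{match}
m^{\mathrm f},\ m^{\mathrm r}=K\big(x-\xi_{\bar k}(t)\big)+O(1/t)\,,
\end{equation}
together with all derivatives. For $m^{\mathrm f}$ this follows from the behaviour of $\Psi$ at $+\infty$.

For $m^{\mathrm r}$, let $l$ be the first index with $t_l\ge2t$, or $l=\bar k$ if there is none. The slices $k<l$ have total mass $-Kx_{l-1}$. Up to an error $O(e^{-ct})$ they lie to the right of $x$, and so does $\rho_+$, because $x_{l-1}>-st/4$. The remaining slices telescope:
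\[
\sum_{k\ge l}\rho_k(t,\cdot+\xi_{\bar k})=K\,\omega*\Big[H_{\tau_l}\one_{(-\infty,x_{l-1}]}+\sum_{l\le k<\bar k}H_{\tau_k}\psi_k\Big]\,.
\]
Here $\tau_l\le Ct$, and $\tau_k\ge ck^6$ in the last sum. By \eqref{invisible} this sum contributes $O(l^{-13/2})=O(1/t)$ to $m^{\mathrm r}$, which proves \eqref{match}.

We set $m=m^{\mathrm f}+\chi(x+st/2)(m^{\mathrm r}-m^{\mathrm f})$. For $T_0$ large this profile is tame. In the matching zone $\cC\le Ct^{-2}+Ce^{-c\bar k}$, which has bounded integral.

\smallskip
$\bullet$ \emph{Step 4. The cost of the front.} Take $\theta(t)=\chi(t-T_0)(1-\chi(t-\bar t))$ and let $t\ge T_0+1$. In the matching zone and to its right, the extra term in Lemma \ref{calc}(a) has integral $O(e^{-ct})$ in $x$. It remains to treat the region where $m=m^{\mathrm f}$. For $t\le\bar t-\bar k$ we have $\cE=0$ if $|x-y|<L/3$, and $\cE\le Ce^{-cL}$ otherwise.

Now let $\zeta=|t-\bar t|\le\bar k$, and let $C_1$ be a large constant. Where $|x-y|\ge C_1(1+\zeta)$, the profile differs from $x-t$ or from $K(x-\xi_{\bar k})$ by $O(e^{-c|x-y|})$, with all derivatives. There $\cE\le Ce^{-c|x-y|}+Ce^{-c\bar k}$ by \eqref{Uk}. Where $|x-y|\le C_1(1+\zeta)$ there are three cases.
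\begin{itemize}
\item[(i)] If $t\le\bar t$, then $|\dot y+s|+|\ddot y|\le Ce^{-c\zeta}$, and Lemma \ref{calc}(b) gives $\cE\le Ce^{-c\zeta}$.
\item[(ii)] If $\bar t\le t\le\bar t+1$, we use $\cE\le C$.
\item[(iii)] If $t\ge\bar t+1$, then $\theta=0$ and $|\dot y-1|+|\ddot y|\le Ce^{-c\zeta}$. The jet is within $Ce^{-c\zeta}$ of that of a profile with the same density and $j=\rho-D\partial_x\rho$. The cost per unit time is thus at most $C\cQ(H_{\tau_*}\rho_*)+Ce^{-c\zeta}$.
\end{itemize}
Since $\cF(\rho_*)<\infty$, Lemma \ref{heat}(b) shows that the total is at most $C+CL\bar ke^{-c\bar k}\le C$.

\smallskip
$\bullet$ \emph{Step 5. Passage to the torus.} On $[-L/2,L/2]$ replace $m$ by
\[
x-t+\chi(t-T_0)\,\big[1-\chi(|x|-L/3)\big]\,(m-x+t)\,.
\]
This defines a profile on $\T_L$, and $f=\mu_1$ for $t\le T_0$. Since $T_1+1\le L/4$, the function $m-x+t$ is $O(e^{-cL})$ for $|x|\ge L/3$. So the cut-off in space preserves tameness and has negligible cost. For $T_0\le t\le T_0+1$ the density is bounded below and $m-x+t$ decays exponentially in $|x|$, both uniformly in $L$. So the cut-off in time preserves tameness and costs at most $C$.

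For $t\ge T_1$ replace $m(t,x)$ by $m(\vartheta_{T_1}(t),x-t+\vartheta_{T_1}(t))$. From time $T_1+1$ on we then have $j=\rho=r_{\mathrm I}(x-t)$. During $[T_1,T_1+1]$, the matching and cut-off zones have bounded mass. Outside them Lemma \ref{heat}(a) applies with $U=1$. Since
\[
\cF(\rho_*)+\cF(\rho_+)+\sum_k\cF(\rho_k)\le C\,,
\]
this time interval costs at most $C$, and $\cF(r_{\mathrm I})\le C$. Finally, at times in $[T_1,T_1+1]$, the interval $x_{\bar k-1}+[\bar k^5,2\bar k^5]$ is at distance at least $\bar k^5/2$ from all the displaced supports, and all heat times are at most $CL\ll\bar k^{10}$. The density on this interval is therefore smaller than $L^{-30}$.
\end{proof}

\subsection{Stopping and reversing the flock}

\begin{proof}[Proof of Theorem \ref{path}]
We continue the path of Proposition \ref{gap}, with $\theta=0$ except in Steps 2 and 3.

\smallskip
$\bullet$ \emph{Step 1. Smoothing.} Take $\rho=(H_{\tau(t)}r_{\mathrm I})(x-t)$ and $j=\rho-\dot\tau\partial_x\rho$. We raise $\dot\tau$ from $0$ to $D$ in unit time, and later lower it to $0$ in unit time, so as to stop at $\tau=L^{8/5}$. By Lemma \ref{heat} this costs at most $C\cF(r_{\mathrm I})\le C$.

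Reset the origins of time and space so that we are now at $t=0$, with density $r$ and with the gap centred at $0$. Tameness gives $r_{\mathrm I}\le CL$. Since $4/5<5/6$, we have $r\le L^{-20}$ on $[-\lambda,\lambda]$, where $\lambda=cL^{5/6}$. Splitting the heat kernel at distance $L^{4/5}\log L$ from the origin, we also get
\begin{equation}\label{flat}
|r^{(k)}|\le C_k\,\varepsilon^kr\quad\text{wherever }r\ge L^{-10}\,,\qquad\varepsilon:=L^{-4/5}\log L\,.
\end{equation}

\smallskip
$\bullet$ \emph{Step 2. A modulated front.} Take $y(t)=-st$ and $\theta(t)=\chi(t)(1-\chi(t-L))$. On the line, define the label
\[
\eta(t,x)=x-\vartheta_L(t)+\chi(t)\,\Psi\big(\vartheta_0(x)+s\vartheta_L(t)\big)\,.
\]
It has bounded derivatives, $1\le\partial_x\eta\le K$, and $\eta(t,0)=O(1)$ for $t\ge0$. For $1\le t\le L$ and $x\le0$ it is the profile of the front. Regard $r$ as a periodic function of $\eta$, and set
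\[
\Theta=\omega*\one_{[-L,0]}\,,\qquad q=r'\,\chi(L^{10}r-1)\,\one_{[-L,0]}\,,\qquad\mathcal D=D+(K^2D_0-D)\chi\,,
\]
\[
B(t,\eta)=\int_0^t\theta(t')\,\mathcal D\big(\eta+(1+s)t'\big)\,\dd t'\,,\qquad\mathfrak m(t,\eta)=\int_{-\infty}^\eta r\,\Theta+B(t,\eta)\,q(\eta)\,.
\]
The term $Bq$ accounts, to first order, for the diffusion on both sides of the front. We have $|B|\le CL$, and all derivatives of $B$ are bounded. By \eqref{flat}, all derivatives of $Bq$ are $O(L\varepsilon^2)\,r\Theta$. In particular
\[
a:=\partial_\eta\mathfrak m=r\Theta\,\big(1+O(L\varepsilon^2)\big)\,,\qquad L\varepsilon^2\to0\,.
\]
Thus $\mathfrak m(t,\eta(t,x))$ is a tame profile of mass $L$. We sum the translates of its density and current by multiples of $L$ and obtain a tame profile on $\T_L$. Since $\sum_i\Theta(\cdot+iL)=1$, it joins smoothly to Step 1 at $t=0$. It is at rest for $t\ge L+1$.

\smallskip
$\bullet$ \emph{Step 3. The cost of the modulated front.} Call $(t,x)$ \emph{good} if $\eta\in[-L,0]$ and $r(\eta)\ge L^{-5}$. Points of $\T_L$ without a good representative have density at most $CL^{-5}$. By Lemma \ref{calc}(a) they cost at most $CL^{-3}$ during $[0,L+1]$.

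A good point has $\eta\in[-L+\lambda,-\lambda]$ and $x\in[-L+c\lambda,-c\lambda]$. Because $\partial_x\eta\ge1$, its translates have labels at distance at least $\lambda$ from $[-L,0]$. Near a good point $q=r'$, and up to errors $O(e^{-c\lambda})$ we may ignore the translates and put $\Theta=1$. For $1\le t\le L$ we then have
\[
\rho=a\rho_*\,,\qquad u=u_*-\frac{\mathcal D\,r'}{a\rho_*}\,,\qquad a=r+\partial_\eta(Br')\,,
\]
where $\mathcal D$ is evaluated at $\eta+(1+s)t=x-y+\Psi(x-y)$.

By \eqref{flat} the jet is within $C\varepsilon$ of that of the front, so $\cE\le C\varepsilon$ where $|x-y|\le\log^2L$. Each label spends a time at most $C\log^2L$ in this zone. Its cost is therefore at most $CL\varepsilon^2\log^2L$.

At the other good points, up to errors $O(L^{-10})$ with all derivatives, $(\rho_*,u_*)$ equals $(1,1)$ or $(K,0)$. Denote by $U$ the corresponding value of $u_*$. Then $\mathcal D=\rho_*^2D_U$ and $\partial_{\eta\eta}B=0$, so that $\partial_\eta a=r'+O(L\varepsilon^3)r$. Hence
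\[
u-U=-D_U\,\partial_x\log\rho+O(L\varepsilon^3)\,,\qquad|u-U|^2+|\partial_tu|+|\partial_xu|+|M-u|\le C\varepsilon^2\,.
\]
It follows that
\[
E=(1-G'(U))(u-U)+\sigma\,\partial_x\log\rho+O(\varepsilon^2)=O(L\varepsilon^3)\,.
\]
These points cost at most $CL^2(L\varepsilon^3)^2=CL^{-4/5}\log^6L$.

For $t\in[0,1]$ and $t\in[L,L+1]$, the good points are at distance at least $c\lambda$ from the front. Their jet is within $C\varepsilon$ of that of the homogeneous state with velocity $1$ or $0$, respectively. They cost at most $CL\varepsilon^2$. All these contributions tend to zero as $L\to\infty$.

\smallskip
$\bullet$ \emph{Step 4. Release.} We have reached a tame density $r_{\mathrm{II}}$ at rest, with $\cF(r_{\mathrm{II}})\le C(L\varepsilon^2+L^{-4})$. Translate it rigidly with velocity $-U_k$, suitably shifted in time, where $k=\lceil\log^2L\rceil$. Since $G$ is odd, Lemma \ref{heat}(a) and \eqref{Uk} bound the cost by $Ck(\cF(r_{\mathrm{II}})+Le^{-ck})\le C$. Then take $j=-\rho-d(t)\partial_x\rho$, where $d$ rises from $0$ to $D$ in unit time and stays equal to $D$. By Lemma \ref{heat} this costs at most $C\cF(r_{\mathrm{II}})$ over all later times. Along this heat flow $\rho\to1$ and $u\to-1$ uniformly, which concludes the proof.
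\end{proof}

\section{Particle system}\label{sec:4}

Let $\PP_N$ be the law of the solution of \eqref{ps} with independent initial data distributed according to $\nu_+$, where $\nu_\pm=L^{-1}\mu_{\pm1}(v)\,\dd x\,\dd v$. The system is well posed, because the denominators are at least $\varphi(0)$ and $G$ is smooth and bounded. Denote by $S^N_t=\frac1N\sum_i\delta_{(x^i_t,v^i_t)}$ the empirical measure, by $\bar v_t=\frac1N\sum_iv^i_t$ the mean velocity, and by $\mathcal W_1$ the Wasserstein distance of order one.

\begin{theorem}\label{main}
Let $\sigma>0$ and let Hypothesis \ref{hyp} hold. There are constants $c,C>0$, depending only on $\sigma$, $\varphi$ and $G$, such that the following holds for every $L>2R$.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ and every $T$ larger than some $T(L,\epsilon)$,
\[
\liminf_{N\to\infty}\frac LN\log\PP_N\big(\mathcal W_1(S^N_T,\nu_-)<\epsilon\big)\ge-C\,.
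\]
\item[(b)] For every $T>0$,
\[
\limsup_{N\to\infty}\frac LN\log\PP_N\Big(\min_{t\le T}\bar v_t\le\frac12\Big)\le-c\,.
\]
\end{itemize}
\end{theorem}

For $\epsilon\le1$ the event in (a) is contained in the event in (b), so both bounds apply to both events.

\begin{proof}[Proof of (a)]
Let $(f,b)$ be the path of Theorem \ref{path}, and take $T$ so large that $\mathcal W_1(f_T/L,\nu_-)<\epsilon$. We use the superposition principle \cite{Tre}: if a weakly continuous curve of probability measures solves a Fokker--Planck equation, and the coefficients are integrable against it in space and time, then it consists of the marginals of a solution of the associated martingale problem. Embedding $\T_L$ in the plane, we obtain a weak solution of
\[
\dd x=v\,\dd t\,,\qquad\dd v=(b-v)\,\dd t+\sqrt{2\sigma}\,\dd W
\]
with marginals $f_t/L$. Let $\mathbb Q_N$ be the law of $N$ independent copies on $[0,T]$. By the law of large numbers, the event $\mathcal R$ in (a) satisfies $\mathbb Q_N(\mathcal R)\to1$.

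By Girsanov's theorem, the relative entropy satisfies
\[
\mathrm{Ent}(\mathbb Q_N|\PP_N)\le\frac N{4\sigma}\,\EE^{\mathbb Q_N}\int_0^T\big|b(t,x^1_t,v^1_t)-G(M^1_t)\big|^2\dd t\,.
\]
Since $f_t>0$, the law of large numbers also gives $M^1_t\to M_{f_t}(x^1_t)$ almost surely for each $t$. As $G$ is bounded, dominated convergence yields $\limsup_N\frac LN\mathrm{Ent}(\mathbb Q_N|\PP_N)\le\mathcal I\le C$. We conclude by the entropy inequality
\[
\log\PP_N(\mathcal R)\ge-\frac{\mathrm{Ent}(\mathbb Q_N|\PP_N)+\log2}{\mathbb Q_N(\mathcal R)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Let $n=N/L$, $z^i=v^i-1$ and $\nu=\nu_+^{\otimes N}$. Set
\[
Z_0(x)=\frac1n\sum_i\varphi(x-x^i)-1\,,\qquad Z_1(x)=\frac1n\sum_i\varphi(x-x^i)z^i\,,
\]
and $\Delta=\|Z_0\|_\infty+\|Z_1\|_\infty$. Then $|\bar v-1|=L^{-1}|\int Z_1|\le\Delta$. Fix $\theta\in(G'(1),1)$. Choose $\eta\in(0,1/4)$ and $p>1$ so that $|G(1+z)-1|\le\theta|z|$ for $|z|\le5\eta$, and
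\[
\theta\lambda p<1\,,\qquad\text{where }\lambda^2=\frac{1+3\eta}{1-3\eta}\,.
\]
It suffices to bound the probability that $\Delta$ reaches $2\eta$ by time $T$.

\smallskip
\noindent\textbf{Step 1.} Under $\nu$, each of $nZ_k(x)$ and $nZ_k'(x)$ is a sum of $N$ independent centred variables $Y$ with $\EE\,Y^2e^{|Y|}\le C/L$. Hence $\EE\,e^{an|Z_k(x)|}\le2e^{Ca^2n}$ for $0\le a\le1$, and likewise for $Z_k'$. On an interval of unit length, $\sup|Z_k|\le\int(|Z_k|+|Z_k'|)$. By the inequalities of Jensen and Chebyshev,
\begin{equation}\label{static}
\nu(\Delta>\eta)\le CL\,e^{-cn}\,.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We modify the drift where $\Delta>2\eta$, which does not change the probability in question. Let $\Xi$ be the matrix with entries $\varphi(x^i-x^j)/\sum_l\varphi(x^i-x^l)$, multiplied by a smooth function of the positions with values in $[0,1]$. We take this function equal to $1$ if $\|Z_0\|_\infty\le2\eta$ and to $0$ if $\|Z_0\|_\infty\ge3\eta$. The row sums of $\Xi$ are at most $1$, its column sums are at most $\lambda^2$, and its entries are at most $C/n$. So its operator norm is at most $\lambda$, and $\mathrm{tr}\,\Xi^T\Xi\le CL$.

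Let $\tilde G$ be smooth and bounded, with $|\tilde G(z)|\le\theta|z|$, and equal to $G(1+z)-1$ for $|z|\le4\eta$. We replace $G(M^i)$ by $1+\beta^i$, where $\beta^i=\tilde G((\Xi z)^i)$. Let $h_t$ be the density with respect to $\nu$ of the modified system, so that $h_0=1$. By Girsanov's theorem $h_t$ belongs to every $L^q(\nu)$, $q<\infty$, and the following integrations by parts are justified by a cut-off in $v$. Write $\nabla$ for the gradient in the velocities and $\mathcal H=\int h^p\,\dd\nu$. With norms and scalar products in $L^2(h^p\nu)$,
\[
\dot{\mathcal H}=p(p-1)\big(\langle\beta,\nabla\log h\rangle-\sigma\|\nabla\log h\|^2\big)\,.
\]
Since $\Xi$ does not depend on the velocities, Gaussian integration by parts gives
\[
\|\Xi z\|^2=\sigma\int\mathrm{tr}(\Xi^T\Xi)\,h^p\,\dd\nu+\sigma p\,\langle\Xi z,\Xi\nabla\log h\rangle\,.
\]
Hence $\|\beta\|\le\theta\|\Xi z\|\le\sigma\theta\lambda p\,\|\nabla\log h\|+\sqrt{CL\mathcal H}$. As $\theta\lambda p<1$, we get $\dot{\mathcal H}\le CL\mathcal H$. By H\"older's inequality and \eqref{static}, the modified system satisfies
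\begin{equation}\label{fixedtime}
\PP(\Delta_t>\eta)\le e^{CLt}\,(CLe^{-cn})^{1-1/p}\,.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} Since $\beta$ is bounded, $v^i$ is the sum of a bounded Lipschitz process and a stationary Ornstein--Uhlenbeck process $O^i$, and the $O^i$ are independent. On a time interval of length $\delta$, the oscillation of $\Delta$ is therefore at most $\frac Cn\sum_iY_i$, where
\[
Y_i=\mathrm{osc}\,O^i+\delta\,\big(1+\sup|O^i|^2\big)\,.
\]
For each $a>0$ we have $\EE\,e^{aY_i}\to1$ as $\delta\to0$. By Chebyshev's inequality there is thus $\delta=\delta(L)$ such that the oscillation is at least $\eta$ with probability at most $e^{-n}$. We apply \eqref{fixedtime} on a time grid of mesh $\delta$, whose size does not depend on $N$. The claim follows from a union bound.
\end{proof}

\section{The thermodynamic limit: some comments}\label{sec:5}

Theorem \ref{main} determines the order of the barrier, but not its value, and the path of Section \ref{sec:3} is not claimed to be optimal. The theorem concerns transition probabilities over fixed times, which is the quantity considered in \cite{GPY}. To convert it into asymptotics for the mean switching time one would also need to control any other attractors that \eqref{nl} may have.

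A bounded barrier suggests that, at a fixed density, reversals are nucleated at a positive rate per unit length, and hence that an infinite system has no long-range order. We do not prove this. It would require control of the fluctuations along the path when $N/L$ stays bounded.

\appendix

\section{Analysis of the stationary linear equation}\label{app}

Let $\cA=w\,\partial_x+(F(x)-w)\,\partial_w-\sigma\,\partial_{ww}$, so that the equation in \eqref{lin} reads $\cA f=f$. We obtain $f$ from a solution of $\cA P=0$, an equation which has a maximum principle.

Distributional solutions of $\cA h=0$ or $\cA h=h$ are smooth by H\"ormander's theorem \cite{Hor}. They satisfy
\begin{equation}\label{interior}
|\partial^\alpha h(x,w)|\le C_\alpha(1+|w|)^{|\alpha|}\sup|h|\,,
\end{equation}
where the supremum is over the ball of radius $(1+|w|)^{-1}$ around $(x,w)$. For bounded $w$ this is the interior hypoelliptic estimate. For large $|w|$, dilating this ball to unit size gives a uniformly parabolic equation with smooth bounded coefficients, in which $\pm x$ is the time variable.

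\begin{proof}[Proof of Proposition \ref{linear}]
$\bullet$ \emph{Step 1. A barrier.} The operator $-\cA$ generates the process
\[
\dd X=-V\,\dd t\,,\qquad\dd V=(V-F(X))\,\dd t+\sqrt{2\sigma}\,\dd W\,.
\]
Let $\cG\zeta(x,w)=\EE_{x,w}\int_0^\infty\zeta(X_t,V_t)\,\dd t$. A direct computation gives
\begin{equation}\label{APhi}
\cA\Phi_a=(F-a)\,\mu_a\,.
\end{equation}
For $0<d\le1$ let $\psi_d=\psi^-\psi^+$, with $\psi^-=\Phi_{s-d}$ and $\psi^+=1-\Phi_{s+1+d}$. The cross term $-2\sigma\,\partial_w\psi^-\partial_w\psi^+$ in $\cA\psi_d$ is positive. So by \eqref{APhi} and the usual Gaussian tail bounds,
\[
\cA\psi_d\ge d\Big(\frac{\partial_w\psi^-}{\psi^-}+\frac{|\partial_w\psi^+|}{\psi^+}\Big)\psi_d\ge2\kappa d\,(1+|w|)\,\psi_d\,,
\]
where $\kappa>0$ depends only on $\sigma$. Hence the functions $\phi=e^{\pm\kappa dx}\psi_d$ satisfy $\cA\phi\ge\kappa d(1+|w|)\phi$, and It\^o's formula gives $\cG[(1+|w|)\phi]\le\phi/(\kappa d)$. Moreover $\mu_a\le C(1+|w|)\psi_d$ for $a\in[s,s+1]$. For every bounded $\zeta=\zeta(x)$ we conclude that
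\begin{equation}\label{green}
|\cG[\zeta\mu_a](x,w)|\le\frac Cd\,\psi_d(w)\sup_ye^{-\kappa d|x-y|}|\zeta(y)|\,,
\end{equation}
with $C$ depending only on $\sigma$.

\smallskip
$\bullet$ \emph{Step 2. The function $P$.} By \eqref{APhi} and \eqref{green}, for $a\in[s,s+1]$ we can define
\begin{equation}\label{defP}
P=\lim_{t\to\infty}\EE_{x,w}\Phi_a(V_t)=\Phi_a-\cG[(F-a)\mu_a]\,.
\end{equation}
The limit does not depend on $a$, because $\cG[\Phi_s-\Phi_{s+1}]<\infty$. It is invariant under the semigroup, so $\cA P=0$. Taking $a=s$ and $a=s+1$ gives $\Phi_{s+1}\le P\le\Phi_s$. Any solution between these bounds is invariant under the semigroup, and therefore equals $P$. This uniqueness and \eqref{interior} show that $P$ depends continuously on $F$.

\smallskip
$\bullet$ \emph{Step 3. The function $f$.} Define
\[
\mathcal TZ(w)=\frac{Z(w)}\sigma-\frac{\mu(w)}{\sigma^2}\int_{-\infty}^w\frac{w'Z(w')}{\mu(w')}\,\dd w'\,,\qquad f=\mathcal TP\,.
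\]
Then $f$ is the unique solution of
\begin{equation}\label{fP}
\sigma\,\partial_wf+wf=\partial_wP
\end{equation}
that is $o(\mu)$ as $w\to-\infty$. In the same way $\mathcal T\Phi_a=\mu_a/a$. Put $S=\partial_xP-\sigma\partial_xf+Ff-\partial_wP$. From \eqref{fP} we find
\[
\partial_wS=\cA f-f\,,\qquad\sigma\,\partial_wS+wS=\cA P=0\,.
\]
So $S/\mu$ is independent of $w$. By \eqref{interior} and $0\le P\le\Phi_s$, it tends to zero as $w\to-\infty$. Thus $S=0$ and $\cA f=f$.

By \eqref{defP},
\[
f=\mu_a/a-\mathcal T\cG[(F-a)\mu_a]\,.
\]
If $|Z|\le\psi_{s/2}$, then $|\mathcal TZ|\le C_s\mu e^{C_s|w|}$, and Fubini's theorem gives
\[
\int\mathcal TZ\,\dd w=\int Z\varpi\,\dd w\,,\qquad\varpi(w)=\frac1{\sigma^2\mu(w)}\int_w^\infty(w'-w)\mu(w')\,\dd w'>0\,,
\]
with $\int\psi_{s/2}\varpi<\infty$. Since $\cG$ and $\varpi$ are positive, \eqref{green} with $d=s/2$ proves (b). With \eqref{interior} we also get the upper bounds in (a). The continuity of $\rho[F]$ follows from that of $P$.

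Integrating \eqref{fP} against $1$ and against $w$ gives $\int wf\,\dd w=1$ and $\Pi=\sigma\rho+A$, where
\[
A=\int w\,\partial_wP\,\dd w=s+\int(\Phi_s-P)\,\dd w\,.
\]
The bounds on $A$ follow from $\Phi_{s+1}\le P\le\Phi_s$ and from \eqref{green} with $d=1$. Integrating \eqref{lin} against $w$ gives $\Pi'=F\rho-1$. This proves (c).

\smallskip
$\bullet$ \emph{Step 4. The lower bound.} By Bony's maximum principle \cite{Bony}, the zeros of a non-negative solution of $\cA h=h$ propagate in both directions of $w$ and along the drift. Hence such a solution is either zero or strictly positive.

Suppose first that $F$ is periodic. Kato's inequality gives $(\cA-1)|f|\le0$. This expression is a divergence with zero integral over a period, so it vanishes. Thus the negative part of $f$ is a solution, and it must be zero because $\rho>0$. Approximating a general $F$ by periodic functions, we get $f\ge0$, and hence $f>0$. By compactness, $f\ge c$ for $|w|\le5$, uniformly in $x$ and $F$.

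For the tails we use the identity $(\cA-1)\mu_a=-(F-a)(w-a)\mu_a/\sigma$. On $\{w\ge5\}$ it shows that $(\cA-1)\mu\le0$, and that $\phi=\mu_3(w)\cosh(\epsilon x)$ satisfies $(\cA-1)\phi>0$ for small $\epsilon$. The quotient $(c\mu-f)/\phi$ can therefore have no positive interior maximum. For small $c$ it is non-positive on $\{w=5\}$, and its positive part vanishes at infinity. So $f\ge c\mu$ for $w\ge5$. On $\{w\le-5\}$ the same argument, with $\mu_3$ in place of $\mu$ and $\mu_{-1}$ in place of $\mu_3$, gives $f\ge c\mu_3$. This completes the proof of (a).
\end{proof}

\end{document}
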